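\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Claim}{Claim}
\newtheorem{Problem}{Problem}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Decompositions into two graphs with forbidden forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed graphs $F_1$ and $F_2$, we consider the problem of partitioning the edges of a given graph into an $F_1$-free graph and an $F_2$-free graph. This is the complement of the Ramsey arrowing problem $G\to(F_1,F_2)$. Let $F_1$ and $F_2$ be forests, each having a component with at least three edges. We show that the problem is in P if both are star forests, and NP-complete otherwise. We also determine the complexity of $G\to(F,F)$ for every forest $F$. Such a classification was previously known for paths, and our result confirms a dichotomy conjecture of Hassan, Hemaspaandra and Radziszowski for all these pairs. Finally, we show that avoiding a fixed tree other than a star is NP-complete for every number of colours $r\geq 2$.
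\end{abstract}

\section{Introduction}
All graphs considered here are finite and simple. We study decompositions in which each part has to avoid a prescribed subgraph. Given graphs $F_1$ and $F_2$, a colouring of the edges of a graph $G$ with the colours $1$ (red) and $2$ (blue) is \textit{good} if there is no red copy of $F_1$ and no blue copy of $F_2$. In Ramsey theory, one writes $G\to(F_1,F_2)$ if no good colouring exists.

The difficulty of finding a good colouring depends heavily on the forbidden graphs. Burr \cite{Burr} gave polynomial-time algorithms for the cases where both are stars or one is a matching. He also proved NP-completeness when each of them is $3$-connected or a triangle. More recently, Hassan \cite{H24} classified the pairs $(P_3,H)$ with $H$ $2$-connected, and in \cite{H26} he found hardness gadgets for small pairs by computer and extended them to further pairs. Barsukov, Feller, Hadek and Perinti \cite{BFHP} obtained a dichotomy for forbidden families of edge-coloured cliques.

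In most of these arguments, high connectivity guarantees that gluing gadgets together creates no new forbidden subgraph. For trees this fails completely, and much less is known. We are interested in the following class of problems, where $F_1$ and $F_2$ are fixed forests. We assume that they have no isolated vertices, since these only matter for inputs of bounded size.
\medskip

\noindent\textbf{$(F_1,F_2)$-free decomposition ($(F_1,F_2)$-FD):}
\smallskip

\noindent\textbf{Input:} A graph $G$.
\smallskip

\noindent\textbf{Question:} Does $G$ have a good colouring?
\medskip

Rutenburg \cite{Rut} showed that $(P_4,P_4)$-FD is NP-complete, where $P_k$ is the path on $k$ vertices. The closest earlier work is the extension of this to all paths by Hassan, Hemaspaandra and Radziszowski:

\begin{Theorem}[\cite{HHR}]\label{paths}
Let $2\leq k\leq\ell$. Then $(P_k,P_\ell)$-FD is in P if $k=2$ or $(k,\ell)\in\{(3,3),(3,4)\}$, and NP-complete otherwise.
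\end{Theorem}

Their proof uses a description of the extremal Ramsey colourings for paths, and no such description is known for general trees. They conjecture that for all pairs of graphs, the problem is in P or NP-complete. We begin on the positive side. A \textit{star forest} is a forest all of whose components are stars.

\begin{Theorem}\label{poly}
If $F_1$ and $F_2$ are star forests, then $(F_1,F_2)$-FD is in P.
\end{Theorem}

Our main result says that, apart from forests with very small components, all other cases are hard.

\begin{Theorem}\label{mainhard}
Let $F_1$ and $F_2$ be forests, each of which has a component with at least three edges. If they are not both star forests, then $(F_1,F_2)$-FD is NP-complete, even for graphs of bounded maximum degree.
\end{Theorem}

Together with Burr's algorithm for matchings, this covers every pair of forests except those in which one forest consists of copies of $P_3$ and possibly single edges, and the other is not a star forest. In particular, the symmetric case is settled completely.

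\begin{Corollary}
Let $F$ be a forest. Deciding whether $G\to(F,F)$ is in P if $F$ is a star forest, and coNP-complete otherwise.
\end{Corollary}

For trees, the method also applies to more colours.

\begin{Theorem}\label{multi}
Let $T$ be a tree that is not a star and let $r\geq 3$. It is NP-complete to decide whether a graph has an $r$-edge-colouring without a monochromatic copy of $T$.
\end{Theorem}

Our approach is taken from the work of Campbell, H\"orsch and Moore \cite{CHM} on decompositions into two linear forests of bounded lengths, which was continued in \cite{BMMPP}. They reduce their tractable case to the general factor problem, and they derive hardness from \textit{forcers}. These are gadgets which exhaust one colour at a vertex, so that all further edges at that vertex need the other colour. Related gadgets in Ramsey theory are signal senders \cite{BEL}, enforcers \cite{MS} and transmitters \cite{HHR}. The forcers of \cite{CHM} are built from doubled edges, each of which passes one edge to each colour. We replace the doubled edge by a vertex with exactly as many neighbours as the two colours can absorb together. Iterating this makes each colour run through a periodic sequence of states, and we stop at a moment when both colours are nearly exhausted.

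We prove Theorem \ref{poly} in Section \ref{pos}. Section \ref{neg} contains the proof of Theorem \ref{mainhard}, and Section \ref{more} that of Theorem \ref{multi}.

We use the following notation. We write $d_S(v)$ for the number of edges of a graph or edge set $S$ at $v$, and we set $h=\max\{|V(F_1)|,|V(F_2)|\}$. A vertex of a tree is \textit{inner} if it is not a leaf. If a tree $T$ is not a star, then it has an inner vertex $p$ with exactly one inner neighbour $q$. We fix such a vertex $p$ and call the component of $T-pq$ containing $q$ the \textit{trunk} of $T$, with \textit{root} $q$.

\section{Positive algorithmic results}\label{pos}
We prove Theorem \ref{poly} by reducing it to polynomially many instances of the following problem.
\medskip

\noindent\textbf{Interval factor problem (IF):}
\smallskip

\noindent\textbf{Input:} A graph $H$ and an interval of integers $M_v$ for every $v\in V(H)$.
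\smallskip

\noindent\textbf{Question:} Does some $S\subseteq E(H)$ satisfy $d_S(v)\in M_v$ for all $v$?
\medskip

The next statement is classical. It is also a special case of the general factor theorem of Cornu\'ejols.

\begin{Theorem}[\cite{Cor}]\label{factor}
IF is solvable in polynomial time.
\end{Theorem}

\subsection{The construction}
Let $G$ be an instance of $(F_1,F_2)$-FD. A \textit{guess} consists of the following data, for $i=1,2$:
\begin{itemize}
\item a set $Z_i\subseteq V(G)$ with fewer elements than $F_i$ has components, such that $G'=G-(Z_1\cup Z_2)$ has maximum degree at most $2h$,
\item an integer $d_i\in\{0,\ldots,h-1\}$ and a set $W_i\subseteq V(G')$ with $|W_i|\leq h^2$,
\item a colouring of the edges of $G'$ that meet $W=W_1\cup W_2$.
\end{itemize}
There are polynomially many guesses. Let $F_i'$ arise from $F_i$ by deleting its $|Z_i|$ largest components, and let $F_i''$ consist of the components of $F_i'$ with more than $d_i$ edges. The guess is \textit{valid} if for $i=1,2$ the forest $F_i''$ is nonempty, the edges of colour $i$ meeting $W_i$ contain no copy of $F_i''$, and every vertex of $W-W_i$ has at most $d_i$ edges of colour $i$.

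The instance of IF associated with a valid guess has the graph $G'-W$. For a vertex $v$ with $r(v)$ red edges to $W$, we let $M_v$ consist of the integers $j$ with $d_{G'}(v)-d_2\leq j+r(v)\leq d_1$.

\subsection{Proof of reduction}
\begin{Claim}\label{c1}
If some valid guess gives a yes-instance of IF, then $G$ has a good colouring.
\end{Claim}
\begin{proof}
Colour the edges of a solution red and the other edges of $G'-W$ blue. In $G'$, every vertex outside $W_i$ now has at most $d_i$ edges of colour $i$. So a copy of $F_i''$ in colour $i$ would have all its centres in $W_i$, which validity excludes. Hence $G'$ contains no $F_i'$ in colour $i$. Colour the edges meeting $Z_1$ red and the remaining edges meeting $Z_2$ blue. In a copy of $F_i$ in colour $i$, at most $|Z_i|$ components meet $Z_i$. The others lie in $G'$ and contain $F_i'$, a contradiction.
\end{proof}

\begin{Claim}\label{c2}
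If $G$ has a good colouring, then some valid guess gives a yes-instance of IF.
\end{Claim}
\begin{proof}
Let $Z_i$ be the set of vertices with at least $h$ edges of colour $i$. These vertices can greedily be made the centres of any components of $F_i$. Hence $|Z_i|$ is smaller than the number of components of $F_i$, and the subgraph $H_i$ of $G'$ of colour $i$ contains no $F_i'$. Further, $H_i$ has maximum degree less than $h$. Let $d_i\geq 0$ be minimum such that $W_i=\{v:d_{H_i}(v)>d_i\}$ has at most $h^2$ elements.

Suppose that $F_i''$ is empty or contained in $H_i$. Then $F_i''\neq F_i'$, so $d_i\geq 1$, and more than $h^2$ vertices of $H_i$ have degree at least $d_i$. The closed neighbourhood of a set of at most $h$ vertices has size at most $h^2$. We can therefore add the missing stars of $F_i'$ one by one, a contradiction. So these data, with the given colours, form a valid guess. The red edges of $G'-W$ solve its instance.
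\end{proof}

Theorem \ref{poly} follows from Claims \ref{c1} and \ref{c2} and Theorem \ref{factor}.

\section{Hardness results}\label{neg}
This section contains the proof of Theorem \ref{mainhard}. Membership in NP is clear. In Section \ref{prel}, we collect the results we rely on and pass from forests to trees. Section \ref{star} handles the case in which one tree is a star. Sections \ref{patterns} and \ref{simple} provide the tools for two trees that are not stars, and Sections \ref{large} and \ref{small} give the reductions.

\subsection{Preliminaries}\label{prel}
For a finite set $\mathcal R$ of nonempty Boolean relations, let SAT$(\mathcal R)$ be the problem of satisfying a given conjunction of constraints from $\mathcal R$. We use Schaefer's theorem in its usual closure form.

\begin{Theorem}[\cite{TS}]\label{schaefer}
Consider the two constant operations, $\wedge$, $\vee$, ternary majority and $x\oplus y\oplus z$. If none of them, applied coordinatewise, preserves all relations in $\mathcal R$, then SAT$(\mathcal R)$ is NP-complete.
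\end{Theorem}

\begin{Theorem}[\cite{Tov}]\label{tovey}
Satisfiability is NP-complete for formulas in which every clause has two or three variables and every variable occurs at most three times.
\end{Theorem}

We also need the product Ramsey theorem.

\begin{Theorem}[see \cite{GRS}]\label{product}
For all $w,c,n$, there is an integer $g\geq n$ with the following property. Whenever a product of at most $w$ sets of size $g$ is coloured with $c$ colours, these sets have subsets of size $n$ whose product is monochromatic.
\end{Theorem}

By symmetry, we assume from now on that $F_1$ is not a star forest.

\begin{Lemma}\label{totrees}
There are components $T_1$ of $F_1$ and $T_2$ of $F_2$ such that $T_1$ is not a star, $T_2$ has at least three edges, and $(T_1,T_2)$-FD reduces to $(F_1,F_2)$-FD in polynomial time. The reduction preserves bounded maximum degree.
\end{Lemma}
\begin{proof}
For components $S_1$ of $F_1$ and $S_2$ of $F_2$, let $\cC(S_1,S_2)$ be the class of yes-instances of $(S_1,S_2)$-FD. Call $(S_1,S_2)$ \textit{eligible} if $S_1$ is not a star and either $S_2$ is not a star, or $F_2$ is a star forest and $S_2$ is a largest component of it. Choose an eligible pair $(T_1,T_2)$ such that $\cC=\cC(T_1,T_2)$ is maximal under inclusion.

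We claim that no class $\cC(S_1,S_2)$ properly contains $\cC$. This is clear for eligible pairs, so let $(S_1,S_2)$ be another pair. Suppose first that $F_2$ is not a star forest. Then $S_1$ or $S_2$ is a star. Consider the complete $2h$-ary tree of depth $h$. If one colour contains no star with $h$ edges, then the other contains every tree on at most $h$ vertices. So this tree is not in $\cC(S_1,S_2)$. It is in $\cC$, since every tree decomposes into two star forests. Now suppose that $F_2$ is a star forest. If $S_1$ is a star, then $K_{1,2h}$ is in $\cC$ but not in $\cC(S_1,S_2)$. Otherwise $\cC(S_1,S_2)\subseteq\cC(S_1,T_2)$ and $(S_1,T_2)$ is eligible. This proves the claim.

For each pair with $\cC(S_1,S_2)\neq\cC$, choose a graph in $\cC-\cC(S_1,S_2)$, and let $K$ be the disjoint union of these graphs. Given $G$, let $G'$ consist of $2h$ disjoint copies of the disjoint union of $G$ and $K$. If $G\in\cC$, then $G'\in\cC$, so $G'$ is a yes-instance of $(F_1,F_2)$-FD. Conversely, take a colouring of $G'$ that is good for $(F_1,F_2)$. For $i=1,2$, some component $S_i$ of $F_i$ appears in colour $i$ in fewer than $h$ of the copies. So one copy contains neither a red $S_1$ nor a blue $S_2$. As this copy contains $K$, we get $\cC(S_1,S_2)=\cC$, and hence $G\in\cC$.
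\end{proof}

From here on, good colourings refer to the pair $(T_1,T_2)$.

\subsection{Cases involving a star}\label{star}
Let $T_2=K_{1,D+1}$ with $D\geq 2$, and let $n=|V(T_1)|$. A colouring is good if it has no red $T_1$ and every vertex has at most $D$ blue edges.

Take $n$ copies of the Cartesian product $K_{n-1}\,\square\,K_{D+1}$. In the $j$th copy, delete an edge $x_jy_j$ belonging to a $K_{D+1}$-fibre. Add the edges $y_jx_{j+1}$ for $j<n$, two new vertices $s$ and $s'$, and the edges $sx_1$ and $y_ns'$. We call this graph a \textit{blue forcer} with \textit{tip} $s$. Its \textit{standard colouring} makes the $K_{n-1}$-fibres red and all other edges blue. This colouring is good.

\begin{Proposition}\label{blue}
In every good colouring of a blue forcer, the edge $sx_1$ is blue.
\end{Proposition}
\begin{proof}
All vertices other than $s$ and $s'$ have degree $n-2+D$, and so they have at least $n-2$ red edges. Suppose that $sx_1$ is red. Map a leaf of $T_1$ to $s$ and its neighbour to $x_1$. As $T_1$ is not a star, that neighbour has at most $n-3$ further neighbours, which we map to red neighbours of $x_1$. Embed the remaining vertices one at a time. Each must be placed next to a used vertex $y\notin\{s,x_1\}$, and $y\neq s'$ because $s'$ is too far from $x_1$. As $y$ is not adjacent to $s$, at most $n-3$ of its neighbours are used. So we obtain a red $T_1$, a contradiction.
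\end{proof}

\begin{Lemma}\label{hard1}
$(T_1,K_{1,D+1})$-FD is NP-hard for graphs of bounded maximum degree.
\end{Lemma}
\begin{proof}
Take a formula as in Theorem \ref{tovey}. After removing pure literals and renaming, each variable occurs at most twice positively and at most once negatively. To \textit{load} a vertex $j$ times means to identify it with the tips of $j$ new blue forcers. Let $p$ be the vertex used to define the trunk of $T_1$.

For each variable $x$, take a copy of the trunk, with root $z_x$. Add two neighbours $u_x$ and $u_{\bar x}$ of $z_x$, and give each of them $d_{T_1}(p)-2$ new neighbours. Load $z_x$ exactly $D-1$ times, and load every other vertex introduced so far, except $u_x$ and $u_{\bar x}$, exactly $D$ times. For each clause $C$, add a vertex $v_C$, load it $D-|C|+1$ times, and join it to $u_\ell$ for all literals $\ell\in C$.

Consider a good colouring. By Proposition \ref{blue}, all edges outside the forcers at a vertex loaded $D$ times are red. Further, $z_xu_\ell$ is red for some $\ell\in\{x,\bar x\}$. All edges from this $u_\ell$ to clause vertices are blue, as a red one would complete a red $T_1$. Finally, every $v_C$ has a red edge to some literal vertex. Setting these literals to true is therefore consistent and satisfies the formula.

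Conversely, take a satisfying assignment. Give the forcers their standard colourings. At each $v_C$, colour the edge to one true literal red and the edges to the other literals blue. If $u_x$ now has a red edge, colour $z_xu_x$ blue. Otherwise colour $z_xu_{\bar x}$ blue. Colour all remaining edges red. The vertices $u_x$ and $u_{\bar x}$ have at most two blue edges, and all other vertices have at most $D$. Every red component is a star or has $n-1$ vertices. So the colouring is good.
\end{proof}

\subsection{Patterns}\label{patterns}
For the rest of Section \ref{neg}, neither $T_1$ nor $T_2$ is a star. Our gadgets will be drawn in a compressed form, in which an arc from $u$ to $v$ means that every copy of $u$ has one neighbour among the copies of $v$, while every copy of $v$ has many neighbours among the copies of $u$.

Consider a simple graph in which some edges have a direction. We call these \textit{arcs}, reserve the word \textit{edge} for the others, and use \textit{link} for both. The components of the spanning subgraph formed by the edges are the \textit{cells}. We have a \textit{pattern} if every cell is a tree and, after contracting the cells while keeping all arcs, there is at most one directed walk from any cell to any cell, itself included. The \textit{width} of a pattern is the least $w$ such that every cell has at most $w$ vertices, reaches at most $w$ cells, and is reached from at most $w$ cells. Some arcs may be precoloured, and colourings have to respect this.

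An \textit{occurrence} of a tree $T$ in a pattern is a map $\phi$ that sends adjacent vertices of $T$ to linked vertices and obeys the following rule. If two neighbours of a vertex $x$ have the same image $y$, then the link between $y$ and $\phi(x)$ is an arc with head $\phi(x)$. In particular, an occurrence that uses no arcs is injective. A colouring of the links is \textit{good} if $T_i$ has no occurrence in colour $i$, for $i=1,2$.

The next lemma is in the spirit of the partite constructions of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

\begin{Lemma}\label{blowup}
Fix $w$. From a pattern $P$ of width at most $w$ without precoloured arcs, we can construct in polynomial time a graph $G$ of bounded maximum degree that has a good colouring if and only if $P$ has one.
\end{Lemma}
\begin{proof}
Let $N$ be a large constant. For a vertex or cell $v$, let $\Out(v)$ be the set of cells it reaches, including its own. The vertices of $G$ are the pairs $(v,\alpha)$ with $v\in V(P)$ and $\alpha:\Out(v)\to\{1,\ldots,N\}$. For each edge $uv$ of $P$ and each arc from $u$ to $v$, we join every $(u,\alpha)$ to $(v,\alpha|_{\Out(v)})$. Then $G$ has at most $N^w|V(P)|$ vertices and bounded maximum degree.

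Given a good colouring of $P$, give each edge of $G$ the colour of its link. The projection of a copy of $T_i$ in $G$ is an occurrence in $P$, so this colouring is good.

Now take a good colouring of $G$, and let $n=\max\{|V(T_1)|,|V(T_2)|\}$. A cell $K$ contains or is left by at most $2w$ links. For each $\alpha:\Out(K)\to\{1,\ldots,N\}$, each of these links gives one edge of $G$, and we record the colours of these edges. Partition the cells into $w^2$ classes such that the sets $\Out(K)$ within one class are pairwise disjoint. This can be done greedily. Start with the label set $S_L=\{1,\ldots,N\}$ for every cell $L$, and treat the classes in turn. For each $K$ in the current class, use Theorem \ref{product} to shrink the sets $S_L$ with $L\in\Out(K)$ so that the record of $K$ becomes constant. There are $w^2$ rounds, so for $N$ large in terms of $w$ and $n$, we end with $|S_L|\geq n$ for all $L$. The constant records define a colouring of $P$.

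Suppose that $\phi$ is an occurrence of $T_i$ in colour $i$. Root $T_i$ and, proceeding from the root, assign to each vertex $x$ a map $\alpha_x$ on $\Out(\phi(x))$. On the cells where the map of the parent of $x$ is defined, copy its values. On every other cell $L$, use a label from $S_L$ that has not been used for $L$ before. Then $x\mapsto(\phi(x),\alpha_x)$ sends the edges of $T_i$ to edges of $G$ of colour $i$. It remains to show that this map is injective.

Suppose that $x\neq x'$ have the same image $(v,\alpha)$, and let $K$ be the cell of $v$. The vertices of $T_i$ that give the label $\alpha(K)$ to $K$ form a subtree. So $\phi$ maps the $xx'$-path to a closed walk in the subpattern $Q$ formed by the cells that reach $K$. By the definition of a pattern, $Q$ is a tree whose arcs all point towards $K$. Choose $y$ on the path such that $\phi(y)$ is as far from $v$ in $Q$ as possible. Both neighbours of $y$ on the path are mapped along the link from $\phi(y)$ towards $v$. This link is not an arc with head $\phi(y)$, a contradiction.
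\end{proof}

\subsection{Simple gadgets}\label{simple}
A \textit{profile} is a finite sequence $\ba=(a_1,\ldots,a_t)$ of positive integers. We write $\emptyset$ for the empty profile and $1^t$ for the profile of $t$ ones. For $j\geq 1$, the profile $\ba*j$ arises by appending $j$ to $\ba$, and we set $\ba*0=\emptyset$.

A tree \textit{fits} $\ba$ if its vertices can be placed on the levels $0,\ldots,t$ such that adjacent vertices lie on consecutive levels and every vertex on level $j$ has at most $a_j$ neighbours on level $j-1$. A tree that fits $\ba$ still does so when entries are increased or new entries are added at either end. We call $\ba$ \textit{$i$-free} if $T_i$ does not fit $\ba$. We call it \textit{$i$-open} if $\ba*1$ is $i$-free, and \textit{$i$-closed} otherwise. For an $i$-free profile $\ba$, let $m_i(\ba)$ be the largest $j\geq 0$ such that $\ba*j$ is $i$-free.

Let $\delta_i$ be the smaller of the maximum degrees of the two bipartition classes of $T_i$. As $T_i$ contains $P_4$, we have $\delta_i\geq 2$. Further, $m_i(\ba)\leq m_i(\emptyset)=\delta_i-1$, so $\emptyset$ is $i$-open.

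Let $\rho_i\geq 2$ be the radius of $T_i$, and let $k_i=\rho_i-1$. If every vertex has at most one neighbour on the level below, then levels increase along every path that starts at a vertex of minimum level. Hence $T_i$ fits $1^t$ if and only if $t\geq\rho_i$. So $1^{k_i}$ is $i$-free and $i$-closed, and all $i$-free profiles have length at most $k_i$.

Now consider a coloured pattern. Every vertex \textit{carries} $\emptyset$ in colour $i$. For $j\geq 1$, a vertex carries $\ba*j$ in colour $i$ if it is the tail of at least $j$ arcs of colour $i$ whose heads carry $\ba$ in colour $i$. A component of colour $i$ is \textit{bounded by} $\ba$ if it has no edges and its vertices can be placed on the levels $0,\ldots,t$ such that every arc goes down one level and every vertex on level $j$ is the tail of at most $a_j$ of its arcs. If $v$ can be placed on level $t$ here, we say that $v$ is \textit{confined to} $\ba$ in colour $i$. Thus $v$ is confined to $\emptyset$ in colour $i$ if and only if it has no link of colour $i$.

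\begin{Proposition}\label{tower}
\begin{enumerate}
\item[(a)] In a good colouring, every profile carried in colour $i$ is $i$-free. In particular, if $v$ carries an $i$-closed profile in colour $i$, then no arc entering $v$ has colour $i$.
\item[(b)] $T_i$ does not occur in a component that is bounded by an $i$-free profile.
\end{enumerate}
\end{Proposition}
\begin{proof}
For (a), a vertex carrying $\ba$ is the root, on level $t$, of an out-tree of colour $i$ in which every vertex on level $j\geq 1$ has $a_j$ children. If $T_i$ fits $\ba$, map it to this out-tree vertex by vertex, preserving levels. All higher neighbours of a vertex go to the parent of its image, and its lower neighbours go to distinct children. This is an occurrence. For (b), composing an occurrence with the levels of the component would show that $T_i$ fits the profile.
\end{proof}

Let $\ba_i$ be $i$-free for $i=1,2$. An \textit{$(\ba_1,\ba_2)$-forcer} is a pattern with a root such that
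\begin{itemize}
\item in every good colouring, the root carries $\ba_i$ in colour $i$ for $i=1,2$,
\item in some good colouring, called \textit{standard}, the root is confined to $\ba_i$ in colour $i$ for $i=1,2$.
\end{itemize}
A single vertex is a $(\emptyset,\emptyset)$-forcer. To \textit{glue} two rooted patterns means to identify their roots. Gluing an $(\ba_1,\emptyset)$-forcer and a $(\emptyset,\ba_2)$-forcer clearly gives an $(\ba_1,\ba_2)$-forcer.

For a rooted pattern $P$, let $P^j$ consist of $j$ disjoint copies of $P$ and a new root with an arc to each of the old roots.

\begin{Proposition}\label{join}
Let $P$ be an $(\ba_1,\ba_2)$-forcer. If a good colouring of $P^j$ has $j_i$ arcs of colour $i$ at the root, then $j_i\leq m_i(\ba_i)$ and the root carries $\ba_i*j_i$ in colour $i$. Conversely, if $j=j_1+j_2$ with $0\leq j_i\leq m_i(\ba_i)$, then $P^j$ has a good colouring in which the root is confined to $\ba_i*j_i$ in colour $i$ for $i=1,2$.
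\end{Proposition}
\begin{proof}
The first part follows from Proposition \ref{tower}(a). For the second, give all copies of $P$ the standard colouring, give $j_i$ of the new arcs the colour $i$, and apply Proposition \ref{tower}(b).
\end{proof}

For $j=m_1(\ba_1)+m_2(\ba_2)$, the numbers $j_1$ and $j_2$ are determined, so $P^j$ is a forcer for the profiles $\ba_i*m_i(\ba_i)$. We say that it arises by \textit{advancing} $P$. Advancing makes an open profile longer and resets a closed profile to $\emptyset$.

Our next gadget represents a variable. Let $\ba_i$ be $i$-open for $i=1,2$. An \textit{$(\ba_1,\ba_2)$-switch} is a pattern with a root such that
\begin{itemize}
\item in every good colouring, there is a colour $i$ such that the root carries $\ba_i$ in colour $i$ and a $(3-i)$-closed profile in colour $3-i$,
\item for each $i$, there is a good colouring, called \textit{$i$-standard}, in which the root is confined to $\ba_i$ in colour $i$.
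\end{itemize}
When a switch is part of a larger pattern with a good colouring, all arcs entering its root have the same colour. We call this colour the \textit{state} of the switch.

\begin{Proposition}\label{switch}
From an $(\bs,\emptyset)$-forcer $P$ with $\bs$ $1$-open, we can build an $(\ba_1,\ba_2)$-switch such that $\ba_1$ is empty or longer than $\bs$.
\end{Proposition}
\begin{proof}
Starting from $P$, advance repeatedly. Whenever the red profile is reset, glue a new copy of $P$ to the forcer, so that the red profile becomes $\bs$ again. Free profiles have bounded length. So each of the two profiles runs through a periodic sequence in which exactly the last term of each period is closed. The periods $\pi_1$ and $\pi_2$ are at least $2$. After $\pi_1\pi_2-2$ steps, we have a $(\bb_1,\bb_2)$-forcer $Q$ such that $\bb_i$ is $i$-open and $\bb_i*m_i$ is $i$-closed for $i=1,2$, where $m_i=m_i(\bb_i)$. Also, $\bb_1$ begins with $\bs$.

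Let $n_i\geq 0$ be maximum such that $\bb_i*n_i$ is $i$-open, so $n_i<m_i$. Set
\[j=n_1+n_2+1,\qquad p_i=\max\{0,\,j-m_{3-i}\},\qquad \ba_i=\bb_i*p_i.\]
As $p_i\leq n_i$, the profile $\ba_i$ is $i$-open. We claim that $Q^j$ is the required switch. Consider a good colouring with $j_i$ arcs of colour $i$ at the root. For some $i$, we have $j_{3-i}>n_{3-i}$, so the root carries a closed profile in colour $3-i$. Since $j_{3-i}\leq m_{3-i}$, we have $j_i\geq p_i$, so it carries $\ba_i$ in colour $i$. An $i$-standard colouring is given by Proposition \ref{join} with $j_i=p_i$.
\end{proof}

One case of this construction follows directly from Proposition \ref{join}, as $1^{k_i}$ is $i$-free and $i$-closed.

\begin{Proposition}\label{clean}
If $P$ is a $(1^{k_1-1},1^{k_2-1})$-forcer, then $P^1$ is a $(\emptyset,\emptyset)$-switch.
\end{Proposition}

An $(\ba_1,\ba_2)$-switch is \textit{simple} if $m_1(\ba_1)=m_2(\ba_2)=1$. If a vertex has arcs to the roots of two copies of a simple switch, then these arcs have different colours in every good colouring, by Proposition \ref{tower}(a). A new vertex with just these two arcs is an \textit{inverter}. A \textit{pin} of colour $i$ at a switch is a new vertex with a single arc, precoloured $i$, to the root of the switch. The definitions give the following.

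\begin{Proposition}\label{pinned}
Take an $(\ba_1,\ba_2)$-switch and add a new root with an arc to the old one. With a red pin at the switch, this is an $(\ba_1*1,\emptyset)$-forcer. With a blue pin, it is a $(\emptyset,\ba_2*1)$-forcer.
\end{Proposition}

We will use switches that themselves contain pins. For a sequence $\Gamma=(X_1,\ldots,X_p)$ of simple switches, a \textit{$\Gamma$-pattern} is a pattern in which every precoloured arc belongs to a pin at a specified copy of some $X_j$. We call $\Gamma$ a \textit{toolkit} if every $X_j$ is an $(X_1,\ldots,X_{j-1})$-pattern. A toolkit is \textit{hard} if, for some $w$, it is NP-hard to decide whether a $\Gamma$-pattern of width at most $w$ has a good colouring.

The next lemma removes the pins. It plays the role of adding constants to a core in constraint satisfaction \cite{BJK}. See \cite{BMP} for the removal of precoloured edges when cliques and odd cycles are forbidden.

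\begin{Lemma}\label{pins}
If some toolkit is hard, then $(T_1,T_2)$-FD is NP-hard for graphs of bounded maximum degree.
\end{Lemma}
\begin{proof}
For the empty toolkit, this follows from Lemma \ref{blowup}. So it suffices to show that if $\Gamma=(X_1,\ldots,X_p)$ is hard, then so is $\Gamma'=(X_1,\ldots,X_{p-1})$. Let $X=X_p$ be an $(\ba_1,\ba_2)$-switch. For a $\Gamma$-pattern $P$, let $P^*$ arise by reversing the colours of all pins at copies of $X$, and let $n$ be the number of these pins.

We define a $\Gamma'$-pattern $P^+$. Add new copies $Y_1,\ldots,Y_{2n}$ of $X$ to $P$, with an inverter between any two consecutive ones. For the $j$th pin, erase its colour and give its tail a second arc. This arc goes to the root of $Y_{2j}$ if the pin was red, and to the root of $Y_{2j-1}$ if it was blue. The width of $P^+$ is bounded in terms of that of $P$.

In a good colouring of $P^+$, the states of the $Y_j$ alternate. So the former pins either all have their old colours or all have the opposite ones. Conversely, take a good colouring of $P$ or $P^*$. Give the $Y_j$ standard colourings in the appropriate alternating states. Every new arc of colour $i$ entering one of their roots lies in a component bounded by $\ba_i*1$, so the colouring is good. Hence $P^+$ has a good colouring if and only if $P$ or $P^*$ has one.

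Suppose that some $\Gamma$-pattern $Q$ has a good colouring while $Q^*$ has none, and fix such a $Q$. Then $P$ has a good colouring if and only if $(P\cup Q)^+$ has one, where the union is disjoint. If there is no such $Q$, then $P$ has a good colouring whenever $P^*$ has one, and so $P$ is equivalent to $P^+$. In both cases, $\Gamma'$ is hard.
\end{proof}

\subsection{A tree that branches in both classes}\label{large}
Here we treat the case $\max\{\delta_1,\delta_2\}\geq 3$. We first show that every switch which is not simple gives hardness.

\begin{Lemma}\label{count}
If some $\Gamma$-pattern is a switch that is not simple, then the toolkit $\Gamma$ is hard.
\end{Lemma}
\begin{proof}
Let $X$ be such an $(\ba_1,\ba_2)$-switch and let $\mu_i=m_i(\ba_i)$. Then $\mu_1,\mu_2\geq 1$ and $\mu_1+\mu_2\geq 3$. Let $R$ consist of the Boolean vectors with $\mu_1$ ones and $\mu_2$ zeros. Clearly $R$ is not preserved by the constants, $\wedge$ or $\vee$. If $\mu_2\geq 2$, take three vectors of $R$ that share $\mu_1-1$ ones and have their remaining ones in three different places. Their majority and their sum lie outside $R$. If $\mu_1\geq 2$, argue in the same way with zeros. So SAT$(\{R\})$ is NP-complete by Theorem \ref{schaefer}.

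Two constraints that share $\mu_1+\mu_2-1$ new variables express that their remaining two variables are equal. We replace each occurrence of a variable by a new variable and equate consecutive ones in this way. Then every constraint has distinct variables, and every variable lies in at most three constraints.

Take a copy of $X$ for each variable. For each constraint, add a vertex with arcs to the roots of its variables. This is a $\Gamma$-pattern of bounded width. In a good colouring, a constraint vertex has at most $\mu_i$ arcs of colour $i$ by Proposition \ref{tower}(a), and hence exactly $\mu_i$. So the states give a solution, with red meaning $1$. Conversely, given a solution, use the corresponding standard colourings and give every arc entering a root the state of that switch. Every component of colour $i$ containing a constraint vertex is bounded by $\ba_i*\mu_i$, so the colouring is good.
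\end{proof}

\begin{Lemma}\label{hard2}
If $\max\{\delta_1,\delta_2\}\geq 3$, then some toolkit is hard.
\end{Lemma}
\begin{proof}
Let $\delta_1\geq 3$, say, and suppose that no toolkit is hard. Choose a toolkit $\Gamma$ and a $\Gamma$-pattern $P$ that is an $(\bs,\emptyset)$-forcer, with $\bs$ as long as possible.

Suppose that $\bs$ is $1$-open, and let $X$ be the $(\ba_1,\ba_2)$-switch given by Proposition \ref{switch}. By Lemma \ref{count}, $X$ is simple. As $m_1(\emptyset)\geq 2$, the profile $\ba_1$ is not empty, so it is longer than $\bs$. After appending $X$ to $\Gamma$, Proposition \ref{pinned} gives an $(\ba_1*1,\emptyset)$-forcer. This contradicts the choice of $\bs$.

So $\bs$ is $1$-closed. Given a $(\emptyset,1^t)$-forcer with $t<k_2$, glue it to $P$ and call the result $Q$. By Proposition \ref{join}, $Q^1$ is a $(\emptyset,1^{t+1})$-forcer. Hence there are $(\emptyset,1^t)$-forcers for all $t\leq k_2$. As $1^{k_2}$ is $2$-closed, the same argument with the colours exchanged gives $(1^t,\emptyset)$-forcers for all $t\leq k_1$. Gluing and Proposition \ref{clean} now yield a $(\emptyset,\emptyset)$-switch. It is not simple since $m_1(\emptyset)\geq 2$, contradicting Lemma \ref{count}.
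\end{proof}

\subsection{Two trees that branch in at most one class}\label{small}
It remains to prove the following.

\begin{Lemma}\label{hard3}
If $\delta_1=\delta_2=2$, then some toolkit is hard.
\end{Lemma}

In this case, two arcs with a common tail have different colours in every good colouring. Further, advancing moves the profile of colour $i$ cyclically through $\emptyset,1^1,\ldots,1^{k_i}$, with period $\rho_i$. Advancing a single vertex $\rho_1\rho_2-2$ times and applying Proposition \ref{clean}, we obtain a simple $(\emptyset,\emptyset)$-switch $X$. We will show that $\Gamma=(X)$ is hard.

Proposition \ref{pinned} gives a $(\emptyset,1^1)$-forcer. Advancing it $\rho_1\rho_2-1$ times gives a $(1^{k_1},\emptyset)$-forcer, which we call $L$. In every good colouring of $L$, there is a red directed path $v_{k_1}\ldots v_1v_0$ starting at the root $v_{k_1}$.

\subsubsection{A more involved gadget}
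Call $T_i$ \textit{thin} if it has a centre such that all vertices at distance $\rho_i-1$ from this centre have degree at most $2$. Otherwise, call it \textit{thick}.

Let $T_i$ be thick. One of its bipartition classes has maximum degree $2$. If $T_i$ had two centres, then for one of them the vertices at distance $\rho_i-1$ would lie in this class. So there is a unique centre $c$. Some vertex at distance $\rho_i-1$ from $c$ has degree at least $3$, and hence all vertices at distance $\rho_i-2$ have degree at most $2$. Moreover, at least two branches at $c$ have depth $\rho_i$. So there are three leaves at distance $\rho_i$ from $c$ that do not all have the same neighbour.

\begin{Proposition}\label{blocker}
There is a $\Gamma$-pattern with a root $a$, called a \textit{blocker}, with the following properties.
\begin{enumerate}
\item[(a)] Suppose that in a larger pattern, $a$ is joined by an edge to a vertex $b$ outside the blocker. In a good colouring in which a red arc enters $b$, the edge $ab$ is blue.
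\item[(b)] The blocker has a good colouring in which $a$ has no blue link, and which stays good when one red pendant edge is added at $a$. If $T_1$ is thin, it stays good for any number of such edges.
\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\rho=\rho_1$ and $k=k_1$. First let $T_1$ be thick, with centre $c$. We show that $L$ is a blocker, with $a=v_k$. For (a), suppose that $ab$ is red, and let $b'$ be the tail of a red arc entering $b$. If $\rho\geq 3$, map the vertices at distance $j$ from $c$ to $v_{j+1}$ for $j\leq\rho-2$, to $b$ for $j=\rho-1$, and to $b'$ for $j=\rho$. This is an occurrence, because a vertex at distance $\rho-2$ has at most one child. If $\rho=2$, then $c$ has two neighbours. Map $c$ to $a$, its neighbours to $b$ and $v_0$, and their children to $b'$ and $a$, respectively. Again we get a red occurrence.

For (b), take the standard colouring and place the end of the pendant edge on level $k+1=\rho$. A red occurrence of $T_1$ would give levels in which every vertex has at most one lower neighbour. Its lowest vertex would be the centre, on level $0$. The only link between the levels $k$ and $k+1$ is an edge. So every vertex at distance $k$ from the centre would have degree at most $2$, a contradiction.

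Now let $T_1$ be thin. Then every additional link at the root of $L$ is blue in all good colourings. Otherwise, we could map the vertices at distance $j\leq k$ from a suitable centre to $v_j$, and those at distance $k+1$ to the other end of the link.

Delete a leaf from $T_2$, root the remaining tree at the neighbour of this leaf, and glue a copy of $L$ to each of its other vertices. Call the result $L'$. In every good colouring, all edges of this tree are blue, so every edge from the root of $L'$ to an outside vertex is red. Standard colourings of the copies of $L$ give a good colouring of $L'$ in which the root has no red link.

Finally, take the trunk of $T_1$, with root $a$, and glue a copy of $L'$ to each of its other vertices. All edges of the trunk are red in every good colouring, which gives (a). For (b), colour the trunk red and the copies of $L'$ as above. After adding red pendant edges at $a$, the red component of $a$ is a tree without arcs that has fewer inner vertices than $T_1$.
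\end{proof}

Consider a $\Gamma$-pattern with three \textit{inputs} $c_1,c_2,c_3$, each of which is the tail of an uncoloured arc and has no other link. Its \textit{relation} is the set of $x\in\{0,1\}^3$ for which there is a good colouring in which the arc at $c_j$ is blue exactly if $x_j=1$.

\begin{Proposition}\label{clause}
Possibly after exchanging the colours, there is such a pattern whose relation $R$ does not contain $000$, but contains $100$, $010$, $001$ and a vector with exactly two ones.
\end{Proposition}
\begin{proof}
To \textit{feed} a vertex $b$ means to add a new vertex with arcs to $b$ and to the root of a new copy of $X$ with a blue pin. The arc entering $b$ is then red in every good colouring. With the $2$-standard colouring of $X$, it is the only red link at its tail.

The only tree on at most four vertices that is not a star is $P_4$, and it is thin. So by symmetry, one of the following three cases applies.
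\smallskip

\noindent\textbf{Cases 1 and 2: $T_1$ is thin and $|V(T_2)|\geq 5$, or both trees are thick.}

In the first case, let $b_1,b_2,b_3$ be any three vertices in the same bipartition class of $T_2$. In the second, let them be three leaves at distance $\rho_2$ from the centre, where $b_1$ and $b_2$ have different neighbours. Let $B$ be their class and $A$ the other one. Take a copy of $T_2$, all of whose links are edges. Glue a blocker to each vertex of $A$, add an arc from $c_j$ to $b_j$ for $j=1,2,3$, and feed all other vertices of $B$.

If the three input arcs are red, then the whole copy of $T_2$ is blue by Proposition \ref{blocker}(a). So $000\notin R$. Now let $U$ be one of $\{b_1\}$, $\{b_2\}$, $\{b_3\}$ and $\{b_1,b_2\}$. Colour the arcs entering $U$ blue and the other arcs entering $B$ red. For each $b\in U$, choose an edge from $b$ to an inner vertex of $T_2$, and let $M$ be the set of these edges. Colour $M$ red and the other edges of $T_2$ blue, and colour the blockers as in Proposition \ref{blocker}(b). The edges of $M$ are red pendant edges at roots of blockers, and in the second case these roots are distinct. So there is no red occurrence of $T_1$.

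A blue occurrence of $T_2$ would have to lie in a component of $T_2-M$, extended by the arcs entering $U$. It cannot map an inner vertex to an input, so it is injective on the inner vertices. A leaf in $U$ has no blue edge, and hence inner vertices are mapped to inner vertices. If $U$ contains an inner vertex, then $M$ contains an edge between two inner vertices, and every component of $T_2-M$ has too few of them. Otherwise, the only component with an edge is $T_2-U$. It meets no blue arc and has too few vertices. So the colouring is good.
\smallskip

\noindent\textbf{Case 3: $T_1=T_2=P_4$.}

Take a path of edges $u_1u_2u_3u_4$, add arcs from the inputs to $u_1$, $u_2$ and $u_4$, and feed $u_3$. If all input arcs are red, then no edge of the path can be red, so $000\notin R$. Suppose that the blue input arcs are those entering $\{u_1\}$, $\{u_2\}$, $\{u_4\}$ or $\{u_1,u_4\}$. Colour $\{u_1u_2\}$, $\{u_2u_3\}$, $\{u_3u_4\}$ or $\{u_1u_2,u_3u_4\}$ red, respectively, and the other edges blue. In each monochromatic component that meets the path, at most one vertex can be the image of an inner vertex of $P_4$. So these colourings are good.
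\end{proof}

\subsubsection{The main reduction}
\begin{proof}[Proof of Lemma \ref{hard3}]
Let $R$ be given by Proposition \ref{clause}. The relation $\neq$ is not preserved by the constants, $\wedge$ or $\vee$. The majority of the three unit vectors is $000$. The sum of a vector with two ones and the two unit vectors below it is $000$ as well. So SAT$(\{R,\neq\})$ is NP-complete by Theorem \ref{schaefer}. Equality can be expressed by two disequalities. As in Lemma \ref{count}, we may therefore assume that each constraint has distinct variables and each variable lies in at most three constraints.

Take a copy of $X$ for every variable and an inverter for every disequality. For every constraint $R(x_1,x_2,x_3)$, take a copy of the pattern from Proposition \ref{clause}, and add an arc from $c_j$ to the root of the switch of $x_j$ for $j=1,2,3$. We obtain a $\Gamma$-pattern of bounded width.

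Given a good colouring, set a variable to $1$ if the state of its switch is red, and to $0$ otherwise. The two arcs at an input or an inverter have different colours, so this is a solution. Conversely, given a solution, use the corresponding standard colourings of the switches, give the arcs entering a root the state of its switch, and colour each copy of the pattern for $R$ according to its triple. Inputs and inverters have one link of each colour. Hence the arcs entering the root of a switch form a monochromatic component bounded by $1^1$, and all other monochromatic components lie inside single gadgets. So the colouring is good.
\end{proof}

By Lemmas \ref{pins}, \ref{hard2} and \ref{hard3}, $(T_1,T_2)$-FD is NP-hard for graphs of bounded maximum degree whenever neither tree is a star. Together with Lemmas \ref{totrees} and \ref{hard1}, this proves Theorem \ref{mainhard}.

\section{More colours}\label{more}
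We need the following result of Holyer and of Leven and Galil.

\begin{Theorem}[\cite{Hol,LG}]\label{edgecol}
For every $r\geq 3$, it is NP-complete to decide whether an $r$-regular graph has a proper $r$-edge-colouring.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{multi}]
Lemma \ref{blowup} and Propositions \ref{tower} and \ref{join} hold for $r$ colours, with the same proofs. As all colours forbid the same tree, we drop the indices. Advancing a forcer $P$ that has the profile $\ba$ in every colour now means passing to $P^{r\,m(\ba)}$. Starting from a single vertex, we reach a forcer $Q$ with an open profile $\bb$ in every colour such that $\bb*m$ is closed, where $m=m(\bb)$. Let $n<m$ be maximum such that $\ba=\bb*n$ is open, and let $X=Q^{(r-1)m+n}$.

In a good colouring of $X$, every colour appears between $n$ and $m$ times at the root, and at most one colour appears exactly $n$ times. In every colour that appears more than $n$ times, the root carries a closed profile. So in a larger pattern, all arcs entering the root have the same colour, and the root carries $\ba$ in this colour. Conversely, for every colour, there is a good colouring in which the root is confined to $\ba$ in that colour.

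Let $\mu=m(\ba)$. As in Lemma \ref{count}, copies of $X$ represent variables whose values are colours, and a new vertex with arcs to $r\mu$ of them expresses that every colour is taken exactly $\mu$ times. Two such constraints sharing $r\mu-1$ new variables express equality. Given an $r$-regular graph, introduce $\mu$ variables for every incidence of a vertex and an edge. Impose one constraint on the $r\mu$ variables at each vertex, and equate the $2\mu$ variables of each edge consecutively. The resulting pattern has bounded width, and it has a good colouring if and only if the graph has a proper $r$-edge-colouring. Lemma \ref{blowup} and Theorem \ref{edgecol} finish the proof.
\end{proof}

\section{Conclusion}
We have determined the complexity of $(F_1,F_2)$-FD for all pairs of forests with one family of exceptions. For these exceptions, Theorem \ref{paths} shows that the boundary lies elsewhere, since $(P_3,P_4)$-FD is in P. The central case asks for a matching whose removal destroys all copies of a given tree. Proposition \ref{blue} remains true for $D=1$, but the proof of Lemma \ref{hard1} needs vertices with two blue edges. See \cite{H24,H26} for related results on the pairs $(P_3,H)$.

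\begin{Problem}
For which trees $T$ is $(P_3,T)$-FD solvable in polynomial time?
\end{Problem}

The proof of Theorem \ref{multi} uses the symmetry between the colours, which is lost when different trees, or different components of one forest, are avoided.

\begin{Problem}
Let $r\geq 3$ and let $F_1,\ldots,F_r$ be forests, none of which is a star forest. Is it NP-complete to decide whether a graph has an $r$-edge-colouring with no copy of $F_i$ in colour $i$ for any $i$?
\end{Problem}

Finally, the graphs constructed in Lemma \ref{blowup} are far from planar, and it would be interesting to know which of our cases stay hard for planar inputs.

\end{document}
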